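# One contraction solves the finite-state master equation with endogenous noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci and Meynard proved global well-posedness for a monotone master equation whose common noise has a drift depending on the state and the value of the game. We give a short, self-contained proof. After a linear change of unknown, a damped Picard iteration is a contraction on any time horizon. One pathwise inequality gives existence, uniqueness and the Lipschitz estimate. No short-time theory, continuation argument, viscosity solution or stochastic calculus is needed. The proof also removes the coercivity assumption on the initial datum.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outward normal $\eta$, and let $\sigma\ge0$. Write $z=(x,p)\in D:=\overline\Omega\times\mathbb R^m$. We study the following equation for $U:[0,\infty)\times D\to\mathbb R^d$:

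$$
\partial_tU+F(z,U)\cdot\nabla_xU+b(z,U)\cdot\nabla_pU-\sigma\Delta_pU=G(z,U),\qquad U(0,\cdot)=U_0. \tag{1}
$$

Put $B=(F,b)$. Given two points $(z,u),(z',u')\in D\times\mathbb R^d$, write $\delta z=z-z'$, $\delta G=G(z,u)-G(z',u')$, and so on. Set $n=(|\delta z|^2+|\delta u|^2)^{1/2}$. The hypotheses of [1] are as follows.

**(H0)** The maps $U_0,B,G$ are $L$-Lipschitz, and $\eta(x)\cdot F(x,p,u)\ge0$ whenever $x\in\partial\Omega$.

Moreover, there are $\alpha>0$ and a symmetric matrix $A$ such that, for all pairs of points,

$$
\langle\delta U_0,\delta x\rangle+\langle A\delta p,\delta p\rangle\ge\alpha|\delta U_0|^2, \tag{H1}
$$

$$
M:=\langle\delta G,\delta x\rangle+\langle\delta F,\delta u\rangle+2\langle A\delta b,\delta p\rangle\ge\alpha|\delta z|^2. \tag{H2}
$$

These two conditions are Hypothesis 3.6 of [1]. As noted there, taking $A$ symmetric loses no generality. The display in [1] misprints $F(y,q,v)$ as $F(x,q,v)$; condition (H2) is the one that paper describes and uses.

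Let $W$ be an $m$-dimensional Brownian motion and $N_s=(0,\sqrt{2\sigma}\,W_s)$. For a horizon $T$ and a starting point $z$, consider processes $Z=(X,P)$, $Y$ and $H$ on $[0,T]$ related by

$$
Z_s=z-\int_0^sB(Z_r,Y_r)\,dr+N_s, \tag{2}
$$

$$
H_s=U_0(Z_T)+\int_s^TG(Z_r,Y_r)\,dr. \tag{3}
$$

**Definition** ([1, Definition 3.1], after [2]). A locally bounded Borel function $U$ is a *Lipschitz solution* of (1) if:

- it is Lipschitz in $z$, locally uniformly in time;
- for every $(T,z)$, solving (2) with $Y_s=U(T-s,Z_s)$ gives $U(T,z)=\mathbb EH_0$.

**Theorem 1** ([1, Theorem 3.11]). *Under (H0), (H1) and (H2), equation (1) has a unique global Lipschitz solution. It is continuous, and $\delta U=U(T,z)-U(T,z')$ satisfies*

$$
\langle\delta U,\delta x\rangle+\langle A\delta p,\delta p\rangle\ \ge\ \tfrac\alpha2\,e^{-(L^2+2)T}\,|\delta U|^2. \tag{4}
$$

## 2. Earlier proofs and what is new

The proof in [1] follows Lions's method of propagating monotonicity [3]. It imports from [2] local existence and uniqueness, a maximal solution, and a blow-up criterion. It then uses dynamic programming to show that a function of doubled variables is a viscosity supersolution. A comparison theorem gives an estimate of the form (4), which excludes blow-up. The later extensions to measure-valued states [4] and to games with a major player [5] also solve the problem locally and then continue the solution.

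The viscosity step can be replaced by the product-rule computation along two characteristics, familiar from Hu–Peng [6] and Peng–Wu [7]. This is the shortest route I know using existing tools. It supplies only the a priori estimate, so one must still construct short-time solutions and paste them together, as in [2, 8]. The existence theorem of [7] itself assumes a different monotonicity condition, as [1] explains.

Iterations on the whole time interval are known in other regimes. Pardoux and Tang [9] obtain a contraction under weak coupling or sufficient dissipativity. Meynard [10, 5] uses monotone operators on spaces of processes to approximate solutions by extragradient methods. Keyworth [11] uses a Hilbert-space fixed-point formulation when the forward drift depends only on the backward variable and the backward driver only on the forward variable.

**What is new.** To my knowledge, the contraction (6)–(8) below is new, as is the resulting proof of Theorem 1. Lemma 2 is the usual a priori computation with one extra damping term. With that term, the computation also constructs the solution, so the local theory and the continuation step disappear. The tools are Lipschitz ODE theory, Banach's fixed-point theorem, Fubini's theorem, and the inequalities of Gronwall and Jensen. Section 4 shows in addition that the right side of (H1) can be replaced by $0$.

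Several ingredients are borrowed. The quadratic form $\mathcal E$ is the auxiliary function of [1], and time-dependent forms of this kind appear as "bridges" in Yong [12]. Damping a monotone problem to obtain a contraction goes back to Zarantonello [13]. Linear changes of variables for forward–backward systems are used, for example, in [14].

## 3. Proof of Theorem 1

### Conventions

We work on the canonical Wiener space. Let $\omega\oplus_s\omega'$ be the path that follows $\omega$ until time $s$ and then continues with the increments of $\omega'$. It has law $\mathbb P$ under $\mathbb P\otimes\mathbb P$. Conditional expectation given the past at time $s$ is therefore

$$
(\mathbb E_s\xi)(\omega)=\int\xi(\omega\oplus_s\omega')\,\mathbb P(d\omega').
$$

Let $\mathcal H_T$ be the Hilbert space of progressively measurable $\mathbb R^d$-valued processes with $\|v\|^2=\mathbb E\int_0^T|v_s|^2ds<\infty$. For a square-integrable process $w$, adapted or not, set $(\Pi w)_s=\mathbb E_sw_s$. Then $\Pi w\in\mathcal H_T$, and $\|\Pi w\|\le\|w\|$ by Jensen's inequality.

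We will solve (2) with feedbacks $Y_s=g_s(Z_s)$, where $g$ is uniformly Lipschitz in $z$ and $g_\cdot(z)\in\mathcal H_T$. Extend $B$ and $g$ to Lipschitz functions of $x\in\mathbb R^d$. Path by path, (2) is then a Lipschitz ODE for $Z-N$. Its unique solution is adapted, and $\sup_s|Z_s|\in L^2$ by Gronwall's lemma.

The solution stays in $D$, so the extension plays no role. Indeed, let $\varrho$ be the signed distance to $\partial\Omega$, positive inside, and let $\pi$ be the projection onto $\partial\Omega$. Near the boundary, (H0) gives

$$
\tfrac{d}{ds}\varrho(X_s)=\eta(\pi X_s)\cdot F(X_s,P_s,Y_s)\ge-\mathrm{Lip}(F)\,|\varrho(X_s)|.
$$

Hence both $\overline\Omega$ and $\Omega$ are invariant, and the proof applies to either.

### Step 1. The map

Fix $T>0$ and put

$$
\beta_s=\tfrac\alpha2\,e^{-(L^2+2)(T-s)},\qquad \mu=\beta_0 .
$$

We have $2\langle\delta G,\delta u\rangle\le2Ln|\delta u|\le n^2+L^2|\delta u|^2$, and $M\ge2\beta|\delta z|^2$ by (H2). Therefore

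$$
\mathcal D:=M-2\beta\langle\delta G,\delta u\rangle+\dot\beta|\delta u|^2\ \ge\ \beta n^2\ \ge\ \mu n^2. \tag{5}
$$

The identity

$$
\langle u,x\rangle-\beta|u|^2=\frac{|x|^2}{4\beta}-\beta\Big|u-\frac{x}{2\beta}\Big|^2
$$

suggests taking $v=Y-X/(2\beta)$ as the unknown. Let $\lambda>0$ be a constant, to be chosen in Lemma 2. Given $z\in D$ and $v\in\mathcal H_T$, solve (2) with the feedback

$$
Y_s=v_s+\frac{X_s}{2\beta_s}. \tag{6}
$$

Next solve, path by path, the linear backward ODE

$$
\dot R_s=-G(Z_s,Y_s)+\frac{\lambda}{\beta_s}(R_s-Y_s),\qquad R_T=U_0(Z_T). \tag{7}
$$

The process $R$ is square integrable but need not be adapted. Finally set

$$
w=R-\frac{X}{2\beta}=v+R-Y,\qquad \Phi_z(v)=\Pi w\in\mathcal H_T. \tag{8}
$$

### Step 2. The inequality

Run this construction for two inputs $(z,v)$ and $(z',v')$, with the same Brownian path. Let $\delta$ denote the difference between the two runs, and define

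$$
\mathcal E_s=\langle\delta R_s,\delta X_s\rangle+\langle A\delta P_s,\delta P_s\rangle-\beta_s|\delta R_s|^2.
$$

**Lemma 2.** *There are constants $\lambda>0$ and $\theta\in(0,1)$, independent of the inputs, such that almost surely*

$$
\lambda\int_0^T\big(|\delta w_s|^2-\theta|\delta v_s|^2\big)\,ds\ \le\ \mathcal E_0. \tag{9}
$$

*Proof.* The noise cancels in $\delta Z$, so $\mathcal E$ is absolutely continuous. Put $e=\delta R-\delta Y=\delta w-\delta v$. Since $\delta X-2\beta\,\delta R=-2\beta\,\delta w$, equations (2) and (7) give

$$
-\dot{\mathcal E}=\langle\delta G,\delta X-2\beta\,\delta R\rangle+\langle\delta F,\delta R\rangle+2\langle A\delta b,\delta P\rangle+\dot\beta|\delta R|^2+2\lambda\langle e,\delta w\rangle .
$$

Substitute $\delta R=\delta Y+e$ and $2\langle e,\delta w\rangle=|e|^2+|\delta w|^2-|\delta v|^2$. With $\mathcal D$ and $n$ evaluated at the points $(Z_s,Y_s)$ and $(Z'_s,Y'_s)$, we obtain

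$$
-\dot{\mathcal E}=\mathcal D+\big\langle e,\ \delta F-2\beta\,\delta G+2\dot\beta\,\delta Y+\dot\beta e\big\rangle+\lambda\big(|e|^2+|\delta w|^2-|\delta v|^2\big). \tag{10}
$$

Let $C=\max_{[0,T]}(L+2L\beta+2|\dot\beta|)$ and choose $\lambda=C+C^2/(2\mu)$. The middle term of (10) has absolute value at most

$$
C|e|\,(n+|e|)\le\tfrac\mu2n^2+\lambda|e|^2 .
$$

By (5), it follows that

$$
-\dot{\mathcal E}\ge\tfrac\mu2n^2+\lambda\big(|\delta w|^2-|\delta v|^2\big).
$$

By (6), $|\delta v|\le\big(1+\frac1{2\min\beta}\big)n$. So $\frac\mu2n^2\ge\lambda(1-\theta)|\delta v|^2$ for a constant $\theta<1$ close enough to $1$. Now integrate over $[0,T]$ and use $\mathcal E_T\ge0$, which follows from (H1) and $\beta_T\le\alpha$. ∎

### Step 3. Existence, uniqueness and the estimate

Take $z=z'$. Then $\mathcal E_0=-\beta_0|\delta R_0|^2\le0$, so (9) gives

$$
\|\Phi_z(v)-\Phi_z(v')\|^2\le\|\delta w\|^2\le\theta\,\|\delta v\|^2 .
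$$

Thus $\Phi_z$ is a contraction and has exactly one fixed point.

Call $(Z,Y)$ a *characteristic with data $(T,z)$* if $Y\in\mathcal H_T$, equation (2) holds, and $Y=\Pi H$ with $H$ given by (3). We check that characteristics correspond to fixed points through (6).

For any $v$, put $\rho=\Phi_z(v)-v=\Pi(R-Y)$. Integrating (7) and conditioning gives, almost everywhere,

$$
\rho_s+\mathbb E_s\int_s^T\frac{\lambda}{\beta_r}\,\rho_r\,dr=\mathbb E_sH_s-Y_s .
$$

If $\rho=0$, then $Y=\Pi H$. Conversely, if $Y=\Pi H$, then $\mathbb E|\rho_s|\le\int_s^T(\lambda/\beta_r)\,\mathbb E|\rho_r|\,dr$, so $\rho=0$ by Gronwall's lemma.

Hence each $(T,z)$ has exactly one characteristic. Using it, define

$$
U(T,z):=\mathbb EH_0,\qquad U(0,\cdot):=U_0 .
$$

Since $\Pi(R-Y)=0$ at the fixed point, (7) also gives $U(T,z)=\mathbb ER_0$.

Now apply (9) to the fixed points of $\Phi_z$ and $\Phi_{z'}$. Here $\|\delta v\|=\|\Pi\,\delta w\|\le\|\delta w\|$, so the left side of (9) has nonnegative expectation. By Jensen's inequality,

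$$
0\le\mathbb E\,\mathcal E_0\le\langle\delta U,\delta x\rangle+\langle A\delta p,\delta p\rangle-\beta_0|\delta U|^2 .
$$

This is (4). It shows that $U(T,\cdot)$ is Lipschitz with constant

$$
K_T=\beta_0^{-1}+\big(\|A\|/\beta_0\big)^{1/2},
$$

which increases with $T$.

### Step 4. Identification with the Lipschitz solution

Let $(Z,Y)$ be the characteristic with data $(T,z)$. For $s\in[0,T]$ and a path $\omega$, define the shifted processes

$$
(\tilde Z,\tilde Y,\tilde H)_r(\omega')=(Z,Y,H)_{s+r}(\omega\oplus_s\omega'),\qquad 0\le r\le T-s .
$$

By Fubini's theorem, for almost every $\omega$ they satisfy (2) and (3) with data $(T-s,Z_s(\omega))$, and $\tilde Y\in\mathcal H_{T-s}$. They also inherit the relation $\tilde Y=\Pi\tilde H$, because

$$
(\omega\oplus_s\omega')\oplus_{s+r}\omega''=\omega\oplus_s(\omega'\oplus_r\omega'').
$$

So $(\tilde Z,\tilde Y)$ is the unique characteristic with those data. By the definition of $U$,

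$$
\mathbb E_sH_s=U(T-s,Z_s)\quad\text{almost surely}. \tag{11}
$$

Taking expectations gives

$$
|U(T,z)-U(T-s,z)|\le K_T\,\mathbb E|Z_s-z|+\mathbb E\int_0^s|G(Z_r,Y_r)|\,dr . \tag{12}
$$

The right side is bounded for $s\in[0,T]$ and tends to $0$ with $s$. Thus $U$ is locally bounded and left-continuous in time. Being Lipschitz in $z$, it is Borel.

By (11), $Y_s=U(T-s,Z_s)$ almost everywhere. Since $U(T,z)=\mathbb EH_0$, the function $U$ is a Lipschitz solution. It grows at most linearly in $z$, locally uniformly in time. By Gronwall's lemma, the right side of (12) is therefore $O(\sqrt s)$, locally uniformly in $(T,z)$. Hence $U$ is continuous.

For uniqueness, let $V$ be any Lipschitz solution on a time interval containing $[0,T]$. Solve (2) with $Y_s=V(T-s,Z_s)$. The shifted process $\tilde Z$ solves the same feedback equation with data $(T-s,Z_s(\omega))$. The defining formula for $V$ at that point reads

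$$
V(T-s,Z_s)=\mathbb E_sH_s .
$$

So $(Z,Y)$ is a characteristic, and $V(T,z)=\mathbb EH_0=U(T,z)$. This proves Theorem 1. ∎

## 4. Weaker hypotheses

Changing the weights in $\mathcal E$ gives a stronger result.

**Theorem 3.** *Assume (H0). Let $h$ denote either $|\delta z|$ throughout or $|\delta u|$ throughout. Suppose that, for some symmetric $A$ and some $\alpha>0$,*

$$
\langle\delta U_0,\delta x\rangle+\langle A\delta p,\delta p\rangle\ge0,\qquad M\ge\alpha h^2 . \tag{13}
$$

*Then (1) has a unique global Lipschitz solution. If $b$ depends only on $p$, it suffices to assume (13) for pairs with $\delta p=0$.*

*Proof.* Lemma 2 uses monotonicity only through the inequalities $\mathcal E_T\ge0$ and $\mathcal D\ge\mu n^2$ for some $\mu>0$. Any positive $C^1$ weight $\beta$ for which they hold will do. We may also add to $\mathcal E$ a time-dependent quadratic form in $\delta Z$. This leaves (10) unchanged, provided that minus the derivative of the added term is included in $\mathcal D$.

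Put $\kappa=L^2+1$ and $c=2L(\kappa+1)+1$. Take $\gamma=c$ if $h=|\delta z|$, and $\gamma=-c$ if $h=|\delta u|$. Let $\beta_s=\varepsilon e^{\gamma s}$, with $\varepsilon>0$ so small that $c(\kappa+1)\beta\le\alpha$ on $[0,T]$. Add $\kappa\beta_s|\delta Z_s|^2$ to $\mathcal E_s$. Then

$$
\mathcal D=M+\beta\Big[2\kappa\langle\delta B,\delta z\rangle-2\langle\delta G,\delta u\rangle+\gamma\big(|\delta u|^2-\kappa|\delta z|^2\big)\Big].
$$

The first two terms in the bracket sum to at least $-(c-1)n^2$. In both cases, the third is at least $cn^2-c(\kappa+1)h^2$. Hence

$$
\mathcal D\ge(M-\alpha h^2)+\beta n^2 . \tag{14}
$$

At the terminal time, writing $\delta z$ for $\delta Z_T$, the bound $|\delta U_0|\le L|\delta z|$ gives

$$
\mathcal E_T\ge\langle\delta U_0,\delta x\rangle+\langle A\delta p,\delta p\rangle+\beta_T|\delta z|^2 . \tag{15}
$$

Under (13), these are the two required inequalities.

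Now suppose that $b=b(p)$ and that (13) holds only for $\delta p=0$. We may take $A=0$. Replacing $p'$ by $p$ and using the Lipschitz bounds gives, for all pairs,

$$
M-\alpha h^2\ge-(2L+\alpha)|\delta p|\,n,\qquad \langle\delta U_0,\delta x\rangle\ge-L|\delta p|\,|\delta z| .
$$

Add the further term $a\,e^{(2L+1)(T-s)}|\delta P_s|^2$ to $\mathcal E_s$. Since $|\delta b|\le L|\delta p|$, this adds at least $a|\delta p|^2$ to the right sides of (14) and (15). For $a$ large, Young's inequality gives $\mathcal D\ge\frac12\beta n^2$ and $\mathcal E_T\ge0$.

So Lemma 2 holds in every case. The added terms vanish at $s=0$ when $z=z'$, so $\Phi_z$ is again a contraction. Step 3 now yields

$$
\beta_0|\delta U|^2\le\langle\delta U,\delta x\rangle+C_T|\delta z|^2
$$

for some constant $C_T$. For a horizon $t\le T$, use the same weights restricted to $[T-t,T]$ and translated to $[0,t]$. This makes the Lipschitz bound uniform in $t\le T$. Characteristics do not depend on the weights, so Step 4 applies unchanged. ∎

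Theorem 3 relates to [1] as follows.

- With $h=|\delta z|$, it removes the term $\alpha|\delta U_0|^2$ from the hypothesis of the main theorem. For example, $U_0(x,p)=Jx$ with $J\ne0$ skew-symmetric satisfies the first inequality of (13) for every $A\ge0$, but never satisfies (H1).
- With $h=|\delta u|$, it is Theorem 3.16 of [1], whose proof is sketched there.
- With $b=b(p)$, it gives Theorem 2.13 of [1] under the two-point inequalities used in that proof. These follow from the differential Hypothesis 2.1 of [1] when $\Omega$ is convex.

The argument relies on the noise being additive, as it is in (1). It does not cover the separate extension to state-dependent volatility sketched in [1].
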